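# A short construction of flat flows of periodic Lipschitz subgraphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** De Luca, Diana and Ponsiglione proved that, for every generalized perimeter, a periodic Lipschitz subgraph has a flat flow that is ½-Hölder in time, has the semigroup property, and does not increase the perimeter. We give a short, elementary proof. It rests on one inequality for approximate minimizers of a time step, which shows that every minimizing sequence is Cauchy. Existence, uniqueness and comparison follow together, without convex relaxation or weak compactness.

## 1. The theorem and what is new

Let $d\ge2$, $\mathbb T=\mathbb R^{d-1}/\mathbb Z^{d-1}$ and $X=\mathbb T\times\mathbb R$, with the flat metric and Lebesgue measure. Points of $X$ are written $(x,y)$. Measurable sets that differ by a null set are identified, unless we choose a representative.

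Fix $L>0$ and put $\Lambda=\sqrt{1+L^2}$. Let $\mathcal L$ be the set of $L$-Lipschitz functions on $\mathbb T$. For $f\in\mathcal L$, let $\Gamma_f$ be its graph and $E_f=\{y\le f(x)\}$ its subgraph. Since $|\mathbb T|=1$,
$$|E_f\,\Delta\, E_g|=\|f-g\|_1\le\|f-g\|_2\le\|f-g\|_\infty .$$

A *generalized perimeter* is a map $P$ from measurable subsets of $X$ to $[0,\infty]$ with the following properties:

- $P(f):=P(E_f)$ is finite for every $f\in\mathcal L$;
- $P$ is lower semicontinuous for $L^1_{\rm loc}$ convergence;
- $P$ is translation invariant;
- $P$ is submodular: $P(F\cap G)+P(F\cup G)\le P(F)+P(G)$.

These are the axioms of [DDP], except for $P(\emptyset)=P(X)=0$, which we do not need.

Given a time step $h>0$, the minimizing movements scheme replaces $E_f$ by a minimizer of
$$J_f(F)=hP(F)+\int_{F\Delta E_f}\operatorname{dist}(\cdot,\Gamma_f)$$
in the class $\mathfrak M_R=\{F:\ \{y<-R\}\subset F\subset\{y<R\}\}$.

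**Theorem 1.** *Let $P$ be a generalized perimeter.*

**(A)** *For every $f\in\mathcal L$ and $h>0$ there is $T_hf\in\mathcal L$ whose subgraph is the unique minimizer of $J_f$ in each class $\mathfrak M_R$ containing $E_f$.*

**(B)** *Put $S^h_t=T_h^{\lfloor t/h\rfloor}$. Every sequence of time steps tending to $0$ has a subsequence $(h_k)$ such that, for all $f\in\mathcal L$ and $t\ge0$, the functions $S_t^{h_k}f$ converge uniformly to some $S_tf\in\mathcal L$. For all $s,t\ge0$:*

1. $\|S_tf-S_sf\|_2\le\sqrt{2\Lambda P(f)\,|t-s|}$;
2. $S_0f=f$ *and* $S_{t+s}f=S_tS_sf$;
3. $P(S_{t+s}f)\le P(S_sf)$.

The sets $E_{S_tf}$ form the flat flow starting from $E_f$. Thus Theorem 1 contains the main theorem of [DDP, Theorem 2.1], including the fact that the scheme is well defined. It gives slightly more: the Hölder bound holds in $L^2$ rather than $L^1$, and one subsequence serves all initial data.

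### Previous work

The scheme is due to Almgren, Taylor and Wang [ATW] and to Luckhaus and Sturzenhecker [LS]. Chambolle, Morini and Ponsiglione [CMP] developed it for generalized perimeters and sets with compact boundary. Particular nonlocal flows of unbounded sets are treated in [CN] by level set methods, and in [ACM] through a convex problem for functions.

The only proof I know of the general theorem is that of [DDP]. Its first obstacle is that the axioms give no compactness for sets of bounded perimeter: even $P\equiv0$ is allowed. That proof has five stages.

1. It extends $P$ to functions by the coarea formula and invokes the theorem of [CGL] that the extension is convex and lower semicontinuous. Weak compactness gives a relaxed minimizer, and almost every level set of it is a minimizer.
2. It proves, by a separate minimization, that halfspaces minimize $P$, and uses them as barriers.
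3. It constructs minimal and maximal minimizers. It proves strict comparison, then non-strict comparison by perturbation, and deduces the Lipschitz bound and uniqueness.
4. It obtains the Hölder estimate by splitting each increment into parts near to and far from the interface.
5. It passes to the limit, and extracts a further subsequence to prove the semigroup property.

### What is new

The new ingredient is Lemma 2, a quantitative comparison inequality for *arbitrary* competitors. It plays the role of the parallelogram law in the Hilbert projection theorem, replacing compactness by completeness. With it, we need neither stages 1 and 2 nor the extremal minimizers and perturbed problems of stage 3. In addition, stage 4 becomes one application of Cauchy–Schwarz, and stage 5 needs only one extraction.

The full proof is in Sections 2–4. Beyond elementary integration, it uses only completeness of $L^1$, Fatou's lemma, the Lebesgue density theorem and Arzelà–Ascoli. Section 5, which is not needed for Theorem 1, recovers the general results of [DDP] on halfspaces and sharpens one of them.

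Several devices are borrowed. Testing with $F\cap G$ and $F\cup G$ is the classical comparison argument, as in [CMP]. The Lipschitz bound is obtained from translations, as in [DDP]. The passage from order preservation to contraction is from [CT]. The Cauchy–Schwarz estimate is standard for gradient flows [AGS].

## 2. The key inequality

Let $\sigma_f$ be the signed distance to $\Gamma_f$, negative below the graph. We need two facts about it, for $f,g\in\mathcal L$ and $\varepsilon>0$:
$$|y-f(x)|/\Lambda\le|\sigma_f(x,y)|\le|y-f(x)|, \tag{1}$$
$$g\ge f+\varepsilon\quad\Longrightarrow\quad \sigma_f-\sigma_g\ge\varepsilon/\Lambda\ \text{ on }X. \tag{2}$$

The upper bound in (1) is clear. The lower bound holds because, for every $z\in\mathbb T$,
$$|y-f(x)|\le|y-f(z)|+L\operatorname{dist}(x,z)\le\Lambda\operatorname{dist}\big((x,y),(z,f(z))\big).$$
In (2), the two graphs are at distance at least $\varepsilon/\Lambda$, by (1). At a point between them, $\sigma_f-\sigma_g$ is the sum of the distances to the graphs, so (2) holds. From a point above both, a shortest path to $\Gamma_f$ crosses $\Gamma_g$, so $\sigma_f\ge\sigma_g+\varepsilon/\Lambda$. The case of a point below both is symmetric.

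We drop the constraint $\mathfrak M_R$ and work in the larger class
$$\mathcal A=\{F:\ |F\Delta H|<\infty\},\qquad H=\{y\le0\}.$$
It is closed under translations, finite unions and finite intersections. It is complete for the metric $|F\Delta G|$. Fix $h>0$ and define the *excess* of $F\in\mathcal A$ by
$$e_f(F)=J_f(F)-\inf_{\mathcal A}J_f\in[0,\infty].$$
The infimum is finite, since $J_f\ge0$ and $J_f(E_f)=hP(f)$. Translating $E_f$ and $F$ by the same vector leaves the excess unchanged.

**Lemma 2.** *Let $f\le g$ in $\mathcal L$ and $F,G\in\mathcal A$. For every $\varepsilon>0$,*
$$|F\setminus G|\le\varepsilon+\frac{\Lambda}{\varepsilon}\big(e_f(F)+3e_g(G)\big). \tag{3}$$

*Proof.* Suppose first that $g\ge f+\varepsilon$. The integral in $J_f(F)$ equals $\int_X(\chi_F-\chi_{E_f})\sigma_f$. Moving the piece $F\setminus G$ from $F$ to $G$ gives the pointwise identity
$$
\begin{aligned}
&(\chi_{F\cap G}-\chi_{E_f})\sigma_f+(\chi_{F\cup G}-\chi_{E_g})\sigma_g+\chi_{F\setminus G}(\sigma_f-\sigma_g)\\
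&\qquad=(\chi_F-\chi_{E_f})\sigma_f+(\chi_G-\chi_{E_g})\sigma_g ,
\end{aligned}
$$
in which all five terms are nonnegative. Integrating, and using (2) and submodularity, we get
$$J_f(F\cap G)+J_g(F\cup G)+\frac\varepsilon\Lambda|F\setminus G|\le J_f(F)+J_g(G).$$
The first two terms are at least $\inf J_f$ and $\inf J_g$. Hence
$$|F\setminus G|\le\frac\Lambda\varepsilon\big(e_f(F)+e_g(G)\big)\qquad\text{whenever } g\ge f+\varepsilon. \tag{4}$$

Now assume only $f\le g$. Let $G'$ and $H'$ be $G$ and $H$ translated upward by $\varepsilon$. The integrable functions $\chi_{G'}-\chi_{H'}$ and $\chi_G-\chi_H$ are translates, so they have the same integral. Therefore
$$|G'\setminus G|-|G\setminus G'|=|H'\setminus H|=\varepsilon ,$$
and so
$$|F\setminus G|\le|F\setminus G'|+|G'\setminus G|=\varepsilon+|F\setminus G'|+|G\setminus G'|.$$
Apply (4) to the last two terms, with the pairs of functions $(f,g+\varepsilon)$ and $(g,g+\varepsilon)$ respectively. Since $e_{g+\varepsilon}(G')=e_g(G)$, this gives (3). ∎

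## 3. One time step: proof of Theorem 1(A)

**Existence, uniqueness and comparison.** Choose $F_n\in\mathcal A$ with $e_f(F_n)\to0$. Lemma 2 with $g=f$ gives $\limsup_{m,n\to\infty}|F_m\Delta F_n|\le2\varepsilon$ for every $\varepsilon>0$. So $(F_n)$ is Cauchy and converges to some $M_f\in\mathcal A$. By lower semicontinuity of $P$ and Fatou's lemma, $M_f$ minimizes $J_f$ in $\mathcal A$.

Applied to sets of zero excess, Lemma 2 shows that the minimizer is unique and that
$$f\le g\quad\Longrightarrow\quad M_f\subset M_g .$$
By uniqueness, the map $E_f\mapsto M_f$ commutes with translations.

**The minimizer is a Lipschitz subgraph.** Let $\tau=(z,-s)$ with $s\ge L|z|$. Then $E_f+\tau\subset E_f$, and hence $M_f+\tau\subset M_f$. Represent $M_f$ by its set of points of density one, so that all these inclusions hold pointwise. The function $u(x)=\sup\{y:(x,y)\in M_f\}$ then satisfies
$$\{y<u(x)\}\subset M_f\subset\{y\le u(x)\},\qquad u(x+z)\ge u(x)-L|z| .$$
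Thus $u\equiv+\infty$, or $u\equiv-\infty$, or $u\in\mathcal L$. The first two cases contradict $M_f\in\mathcal A$. We define $T_hf=u$.

**Three estimates.** The map $T_h$ preserves order and commutes with adding constants. Applying it to $g-\|f-g\|_\infty\le f\le g+\|f-g\|_\infty$ gives
$$\|T_hf-T_hg\|_\infty\le\|f-g\|_\infty . \tag{5}$$

Integrating the lower bound in (1) along vertical lines gives $\int_{E_u\Delta E_f}|\sigma_f|\ge\|u-f\|_2^2/(2\Lambda)$. So the inequality $J_f(E_u)\le J_f(E_f)$ yields
$$\|T_hf-f\|_2^2\le2\Lambda h\,\big(P(f)-P(T_hf)\big). \tag{6}$$

If $c$ is a constant, then $T_hc$ is invariant under horizontal translations, hence constant. So $P(T_hc)=P(c)$ by translation invariance, and (6) forces $T_hc=c$. Comparison with constants now gives
$$\min f\le T_hf\le\max f. \tag{7}$$

By (7), if $E_f\in\mathfrak M_R$ then $M_f\in\mathfrak M_R$. Since $\mathfrak M_R\subset\mathcal A$, the set $M_f$ is also the unique minimizer in $\mathfrak M_R$. ∎

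## 4. The limit: proof of Theorem 1(B)

Put $f_j=T_h^jf$ and $C_f=\sqrt{2\Lambda P(f)}$. Summing (6) gives $\sum_{j\ge1}\|f_j-f_{j-1}\|_2^2\le C_f^2h$. By Cauchy–Schwarz, for $m\le n$,
$$\|f_n-f_m\|_2\le\sum_{j=m+1}^n\|f_j-f_{j-1}\|_2\le C_f\sqrt{(n-m)h}. \tag{8}$$
In particular,
$$\|S_t^hf-S_s^hf\|_2\le C_f\sqrt{|t-s|+h}. \tag{9}$$

**Convergence and Hölder continuity.** Fix $f$. By (7) and Arzelà–Ascoli, all the functions $S_t^hf$ lie in one subset of $\mathcal L$ that is compact in the uniform norm. A diagonal argument therefore gives a subsequence $(h_k)$ such that $S_t^{h_k}f$ converges uniformly for all rational $t\ge0$ and all $f$ in a countable, uniformly dense subset of $\mathcal L$.

For such $f$ and any real $t\ge0$, approximating $t$ by rationals in (9) shows that $(S_t^{h_k}f)_k$ is Cauchy in $L^2$. By compactness it converges uniformly. By (5), the convergence extends to every $f\in\mathcal L$. Call the limit $S_tf$. Letting $h=h_k\to0$ in (9) proves assertion 1.

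**Semigroup property.** Clearly $S_0f=f$. The integers $\lfloor(t+s)/h\rfloor$ and $\lfloor t/h\rfloor+\lfloor s/h\rfloor$ differ by at most one. So (8) and (5) give
$$
\begin{aligned}
\|S^h_{t+s}f-S^h_tS_sf\|_2
&\le\|S^h_{t+s}f-S^h_tS^h_sf\|_2+\|S^h_tS^h_sf-S^h_tS_sf\|_\infty\\
&\le C_f\sqrt h+\|S_s^hf-S_sf\|_\infty .
\end{aligned}
$$
Letting $h=h_k\to0$ proves assertion 2.

**Monotonicity of the perimeter.** By (6) and lower semicontinuity, $P(S_tg)\le P(g)$ for every $g\in\mathcal L$. Taking $g=S_sf$ and using assertion 2 proves assertion 3. This completes the proof of Theorem 1. ∎

## 5. Supplement: halfspaces and long-time behaviour

It is also shown in [DDP] that halfspaces minimize $P$ (Proposition 1.4), and that they attract the flow under a hypothesis (H) (Proposition 4.1). That hypothesis requires
$$P(f)-P((1-\varepsilon)f)\ge C(\delta,L)\,\varepsilon>0$$
for all small $\varepsilon>0$ whenever $\operatorname{osc}f\ge\delta>0$. In particular, it excludes nonconstant minimizers of $P$ in $\mathcal L$. We recover both results, and show that this consequence of (H) is the exact condition needed.

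**Proposition 3.** *Let $P$ be any generalized perimeter.*

**(a)** *$P(H)\le P(F)$ for every $R>0$ and every $F\in\mathfrak M_R$.*

**(b)** *For every $f\in\mathcal L$, the flow $S_tf$ converges uniformly, as $t\to\infty$, to a minimizer of $P$ in $\mathcal L$ with values in $[\min f,\max f]$. The limit is constant for every $f$ if and only if all minimizers of $P$ in $\mathcal L$ are constant.*

*Proof.* (a) Since $T_h0=0$, we have $P(H)\le P(F)+h^{-1}\int_{F\Delta H}|y|$. Let $h\to\infty$.

(b) We first show that $u=T_hf$ satisfies
$$h\big(P(u)-P(H)\big)\le(\operatorname{osc}u)\,\|u-f\|_1 . \tag{10}$$
The argument is a discrete form of calibration by a foliation of translates; compare [Ca].

We may assume $u$ is nonconstant. For $N\in\mathbb N$ and $\lambda\in\mathbb R$, put $\delta=(\operatorname{osc}u)/N$ and $v=(u\wedge\lambda)+\delta$. Here $\wedge$ and $\vee$ denote minimum and maximum. Then
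$$P(v)=P(u\wedge\lambda),\qquad u\wedge v=u\wedge(\lambda+\delta),\qquad u\le u\vee v\le u+\delta .$$
Submodularity, the minimality of $E_u$ and the upper bound in (1) give, in turn,
$$
P\big(u\wedge(\lambda+\delta)\big)-P(u\wedge\lambda)\le P(u)-P(u\vee v)
\le\frac1h\int_{E_{u\vee v}\setminus E_u}\sigma_f
\le\frac\delta h\big(\|u-f\|_1+\delta\big).
$$
Sum over $\lambda=\min u+j\delta$ for $0\le j<N$. The left side telescopes to $P(u)-P(H)$, and letting $N\to\infty$ gives (10).

Now add (10) over the first $n$ steps of the scheme. By (6), (7) and (8),
$$nh\big(P(f_n)-P(H)\big)\le(\operatorname{osc}f)\,C_f\sqrt{nh}.$$
Lower semicontinuity then gives, for $t>0$,
$$P(S_tf)\le P(H)+(\operatorname{osc}f)\,C_f/\sqrt t .$$

By (7) and Arzelà–Ascoli, $S_tf$ has a uniform limit point $g$ as $t\to\infty$, with values in $[\min f,\max f]$. By the last inequality, lower semicontinuity and (a), $g$ minimizes $P$ in $\mathcal L$. By (6), every such minimizer is fixed by each $T_h$, and hence by each $S_t$. So (5) and the semigroup property show that $\|S_tf-g\|_\infty$ is nonincreasing in $t$. It therefore tends to $0$.

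The final equivalence holds because every limit is a minimizer and every minimizer is stationary. ∎
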